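\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gl}{\mathfrak{gl}}
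\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cl}{cl}

\title{Links--Gould centralizer algebras and\\ flat deformations of web algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the centralizer algebras of the Links--Gould representation of $U_q(\gl(m|1))$ are flat deformations of web algebras for $U_q(\gl(m))$, compatibly with adding strands. We deduce that, for generic parameters, every linear relation among braids in this representation follows from the relations on four strands. For $m=2$ this proves the conjecture of Marin and Wagner that their cubic quotient of the braid group algebra is the Links--Gould centralizer algebra for any number of strands. For every $m$ it gives a finite and complete set of skein relations for the invariant $LG^{m,1}$. The argument adapts Lauda and Manion's comparison of Ozsv\'ath--Szab\'o's bordered algebras with subquotients of category $\mathcal{O}$.
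\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

% ====================================================
\section{Introduction}
% ====================================================

The Jones polynomial and its $\gl(N)$ relatives can be computed either from representations of quantum groups or from skein relations. Behind this fact lies quantum Schur--Weyl duality \cite{Jimbo}, which makes two assertions about tensor powers of the vector representation. Every intertwiner is a linear combination of braids, and every linear relation among braids follows from relations on a bounded number of strands.

The second assertion is harder to establish when the braiding has more than two eigenvalues. A quadratic relation already cuts the group algebra of the braid group $\Br_n$ down to a Hecke algebra of dimension $n!$. In contrast, the quotient of $\Br_n$ by the relations $s_i^3=1$ is infinite for $n\geq 6$ \cite{Coxeter}. One must then find further relations and prove that they suffice for every $n$.

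\subsection{The Links--Gould invariant and cubic relations}

The Links--Gould polynomial $LG(t_0,t_1)$ \cite{LG,DWKL} is the link invariant attached to a one-parameter family of four-dimensional representations $V$ of $U_q(\gl(2|1))$. Its braiding has eigenvalues $-1,t_0,t_1$, so it satisfies a cubic relation $r_1$. Ishii \cite{Ishii} found a second relation $r_2$ on three strands.

Marin and Wagner \cite{MW} studied the centralizer algebras $\LG_n$ of $V^{\otimes n}$. They proved that braids span $\LG_n$, that $r_1$ and $r_2$ present $\LG_3$, and that one more relation $r_3$ gives a presentation of $\LG_4$. They then showed that the algebra
\[
A_n^{\mathrm{MW}}=\mathbb{Q}(t_0,t_1)[\Br_n]/(r_1,r_2,r_3)
\]
is finite dimensional. They conjectured that it is isomorphic to $\LG_n$ for all $n$, and that the common dimension is
\begin{equation}\label{eq:MWdim}
\frac{(2n-2)!\,(2n-1)!}{\big((n-1)!\,n!\big)^2}.
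\end{equation}

Anghel \cite{Anghel} proved that $\LG_n$ has dimension \eqref{eq:MWdim}, which bounds $\dim A_n^{\mathrm{MW}}$ from below. Garoufalidis, Harper, Kashaev, Kohli, Song and Tahar \cite{GHKKST} wrote down an explicit four-strand relation and used it to give an algorithm evaluating any link. In \cite[Section 1.3]{GHKKST} they record the dimension formula for the presented algebra as a conjecture, and note that their spanning sets do not give sharp upper bounds. To our knowledge, no case with $n\geq 6$ was known.

For each $m\geq 1$ there is a similar representation $V$ of $U_q(\gl(m|1))$, of dimension $2^m$, giving a link invariant $LG^{m,1}$ \cite{DeWit}. Its braiding has $m+1$ eigenvalues. The case $m=1$ yields the Alexander polynomial. We will treat all $m$ together.

\subsection{Bordered algebras and deformations}

Our approach comes from work of Lauda and Manion \cite{LM} on the categorified theory for $m=1$. They compare the bordered algebras of Ozsv\'ath--Szab\'o \cite{OSz}, which have local generators and relations, with Sartori's algebras \cite{Sartori}, which are endomorphism algebras arising from category $\mathcal{O}$.

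We take two things from that comparison. The first is a choice of coordinates. The bordered algebras place dots in the \emph{regions between} the strands, and their generators move a dot one region to the left or right. In \cite[Section 8]{LM} these dot patterns are matched with the canonical and dual canonical bases of a tensor power. The second is the form of the result: one algebra is a flat deformation of the other. This is proved by constructing a surjection on generators and then establishing freeness over the ring of parameters.

We work without categorification, and we allow each region to hold up to $m$ dots. The algebra that moves these dots between $r$ regions is the web algebra $\cS_r$ of Cautis, Kamnitzer and Morrison \cite{CKM}, whose presentation is known. Our deformation parameter is $x=q^{\alpha}$, where $\alpha$ is the continuous parameter of $V$. No theorem of \cite{LM} is needed in the proofs.

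\subsection{Relating the algebras}

Let $\K=\mathbb{C}(q,x)$ with $q$ and $x$ independent indeterminates. For any $m\geq 1$, let $\LG_n$ be the algebra of $U_q(\gl(m|1))$-endomorphisms of $V^{\otimes n}$, and let $\rho_n\colon \K[\Br_n]\to \LG_n$ be the braid group action.

\begin{theorem}[cf.\ Theorem~\ref{thm:flat}, Theorem~\ref{thm:main}]\label{thm:intro}
For every $m\geq 1$, the algebra $\LG_n$ is the generic fiber of a flat deformation of $\cS_{n-1}$. The map $\rho_n$ is surjective, and for $n\geq 4$ its kernel is generated as a two-sided ideal by the kernel of $\rho_4$.
\end{theorem}

The number four is optimal for every $m$ (Proposition~\ref{prop:sharp}). We make no claim about special values of $q$ and $x$.

The braid generators themselves become singular at $x=0$. We replace $s_i$ by a polynomial $N_i$ in $s_i$ which specializes to the operator counting dots in region $i$. The operators moving dots then appear as limits of the divided commutators $x^{-1}[N_i,N_{i+1}]$.

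Two difficulties remain. The defining relations of $\cS_r$ include the commutation of moves in regions $\{i,i+1\}$ with moves in regions $\{i+2,i+3\}$, and this involves five strands. Moreover, an algebra given by generators and relations can have a larger generic fiber than special fiber. Lemma~\ref{lem:commute} resolves both. It derives the five-strand relation from four-strand relations, with an error term small enough that Nakayama's lemma gives finiteness over the parameter ring.

\subsection{Applications}

\subsubsection{The Marin--Wagner conjecture}
The case $m=2$ gives the following.

\begin{theorem}[cf.\ Corollary~\ref{cor:MW}]
For all $n$, the relations $r_1,r_2,r_3$ present the Links--Gould centralizer algebra. In particular, $A_n^{\mathrm{MW}}$ is semisimple of dimension \eqref{eq:MWdim}.
\end{theorem}

For general $m$, the dimension is the number of plane partitions in an $(n-1)\times(n-1)\times m$ box.

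\subsubsection{Skein theory}
Our proof also shows how to remove the last strand of a partially closed braid. This extends Theorem~\ref{thm:intro} from braids to tangles.

\begin{theorem}[cf.\ Theorem~\ref{thm:skein}]
For every $m\geq 1$, the category of tensor products of $V$ and $V^*$ is the quotient of the linear category of framed oriented tangles by finitely many local relations, each with at most eight endpoints.
\end{theorem}

For $m=2$, relations sufficient to \emph{evaluate} links are given in \cite{MW,GHKKST}, and skein theories using trivalent graphs are developed in \cite{GPM,GY}. The theorem above uses only tangles, accounts for all linear relations among them, and holds for all $m$.

% ====================================================
\section{Links--Gould algebras}
% ====================================================

\begin{convention}
Fix $m\geq 1$. Set $\Bbbk=\mathbb{C}(q)$, $\K=\Bbbk(x)$ and $p=-q^{-1}$. Let $\bA\subset\K$ be the ring of rational functions regular at $x=0$. It is a discrete valuation ring with residue field $\Bbbk$. A product of submodules of an algebra means the span of all products of their elements. For sets of integers $A,B,C$ we write
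\[
\inv(A,B)=\#\{(a,b)\in A\times B: a>b\},\qquad \inv(A,B,C)=\inv(A,B)+\inv(A,C)+\inv(B,C).
\]
\end{convention}

\subsection{Quantum \texorpdfstring{$\gl(m|1)$}{gl(m|1)}}

We recall standard material from \cite{KT,Zhang}. The weight lattice has an orthogonal basis $\eps_0,\ldots,\eps_m$ with $(\eps_0,\eps_0)=-1$ and $(\eps_j,\eps_j)=1$ for $j\geq 1$. The Hopf superalgebra $U=U_q(\gl(m|1))$ over $\K$ is generated by group-like elements $K_\mu$, which act on weight $\nu$ by $q^{(\mu,\nu)}$, and by elements $E_i,F_i$ of weights $\pm(\eps_i-\eps_{i+1})$ for $0\leq i<m$. Only $E_0$ and $F_0$ are odd. With $K_i=K_{\eps_i-\eps_{i+1}}$, the coproduct is
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i.
\]

The odd root vectors $\theta_1=F_0$ and $\theta_{j+1}=F_j\theta_j-q^{-1}\theta_jF_j$ satisfy
\begin{equation}\label{eq:ext}
\theta_j^2=0,\qquad \theta_k\theta_j=p\,\theta_j\theta_k\quad (1\leq j<k\leq m).
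\end{equation}
They generate a quantum exterior algebra $H=\bigoplus_{j=0}^m H_j$ over $\Bbbk$. It has a basis of increasing products $\theta_I$ for $I\subset\{1,\ldots,m\}$, and $\theta_A\theta_B=p^{\inv(A,B)}\theta_{A\cup B}$ when $A$ and $B$ are disjoint.

\begin{lemma}\label{lem:coproduct}
There are elements $u_{ij}\in U$ of weight $\eps_j-\eps_i$ such that
\[
\Delta(\theta_j)=\theta_j\otimes 1+K_{\eps_j-\eps_0}\otimes\theta_j+\sum_{1\leq i<j}u_{ij}\otimes\theta_i.
\]
\end{lemma}

\begin{proof}
The case $j=1$ is the formula for $\Delta(F_0)$. For the inductive step, expand $\Delta(F_j)\Delta(\theta_j)-q^{-1}\Delta(\theta_j)\Delta(F_j)$. The summand $F_j\otimes 1$ of $\Delta(F_j)$ contributes $\theta_{j+1}\otimes 1$ and terms $u_{i,j+1}\otimes\theta_i$ with $i\leq j$.

For the summand $K_j^{-1}\otimes F_j$, note that $K_j^{-1}y=q^{-1}yK_j^{-1}$ when $y$ is $\theta_j$ or $u_{ij}$. Also, $F_j$ commutes with $\theta_i$ for $i<j$, since $\theta_i$ involves only $F_0,\ldots,F_{i-1}$. So only the middle term of $\Delta(\theta_j)$ contributes, and it gives $K_{\eps_{j+1}-\eps_0}\otimes\theta_{j+1}$.
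\end{proof}

\subsection{The Links--Gould representation}

Let $V$ be the Kac module of highest weight $\alpha\eps_0$, where $q^\alpha$ stands for $x$. Let $v$ be its highest weight vector, taken to be even. The vectors $v_I=\theta_Iv$ form a basis, and $v_I$ has weight $(\alpha-|I|)\eps_0+\sum_{i\in I}\eps_i$.

For $i\geq 1$, the operator $F_i$ replaces $i$ by $i+1$ in $I$, and $E_i$ replaces $i+1$ by $i$. The coefficient is $1$ when the replacement is possible and $0$ otherwise. The odd generators act by
\begin{equation}\label{eq:oddaction}
F_0v_I=v_{I\cup\{1\}}\quad(1\notin I),\qquad
K_0^{-1}E_0v_I=\frac{1-x^2q^{2-2|I|}}{q-q^{-1}}\,v_{I\setminus\{1\}}\quad(1\in I),
\end{equation}
and by zero in the other cases. We have $K_0^{-1}v_I=xq^{-|I\setminus\{1\}|}v_I$.

The elements $E_i$, $F_i$ and $K_{\eps_i}^{\pm1}$ with $i\geq 1$ generate $U_q(\gl(m))$, and their matrices do not involve $x$. We use $\theta_I\mapsto v_I$ to regard $H$ as a $U_q(\gl(m))$-module over $\Bbbk$.

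\subsection{Braiding}

The universal $R$-matrix \cite{KT} gives a $U$-linear automorphism $c$ of $V\otimes V$ satisfying the braid relation. We rescale it so that it fixes $v\otimes v$. Only the Cartan factor of the $R$-matrix acts when the first tensor factor is $v$, so
\begin{equation}\label{eq:braiding}
c(v\otimes v_I)=x^{|I|}\,v_I\otimes v.
\end{equation}
For $m=2$, the usual Links--Gould $R$-matrix is $x^{-2}c$, with $t_0=x^{-2}$ and $t_1=x^2q^{-2}$.

\begin{definition}
Let $\LG_n=\End_U(V^{\otimes n})$. Let $\rho_n\colon\K[\Br_n]\to\LG_n$ send $s_i$ to the operator $c_i$ given by $c$ on factors $i$ and $i+1$, and let $\cJ_n=\ker\rho_n$. Define
\[
\cA_n=\K[\Br_n]/\cJ_n\quad(n\leq 4),\qquad \cA_n=\K[\Br_n]/(\cJ_4)\quad(n\geq 4).
\]
\end{definition}

Since $\cJ_k\subset\cJ_n$ for $k\leq n$, the map $\rho_n$ factors through $\cA_n$. Conjugation by $s_1\cdots s_{n-1}$ sends $s_i$ to $s_{i+1}$ for $i\leq n-2$. Hence every shift $s_i\mapsto s_{i+a}$ with $0\leq a\leq n-k$ defines a homomorphism $\cA_k\to\cA_n$.

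% ====================================================
\section{Web algebras}
% ====================================================

\subsection{Generators and relations}

\begin{definition}
The \emph{web algebra} is the $\Bbbk$-algebra $\cS_r=\End_{U_q(\gl(m))}(H^{\otimes r})$. For an interval $[a,b]\subset[1,r]$, let $\cS_{[a,b]}\subset\cS_r$ be the copy of $\cS_{b-a+1}$ acting on factors $a,\ldots,b$.
\end{definition}

Let $d_i\in\cS_r$ multiply a homogeneous tensor by the degree of its $i$-th factor. Let $R_i$ and $L_i$ act on factors $i$ and $i+1$ by moving one letter to the right or left:
\begin{align*}
R_i(\theta_I\otimes h)&=\sum_{j\in I}p^{\inv(I\setminus\{j\},\{j\})}\,\theta_{I\setminus\{j\}}\otimes\theta_jh,\\
L_i(h\otimes\theta_I)&=\sum_{j\in I}p^{\inv(\{j\},I\setminus\{j\})}\,h\theta_j\otimes\theta_{I\setminus\{j\}}.
\end{align*}
Each is a split followed by a merge. Up to a nonzero scalar on each summand $H_{k_1}\otimes\cdots\otimes H_{k_r}$, they are the one-rung ladders of \cite{CKM}, which we denote by $f_i$ and $e_i$ respectively.

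\begin{theorem}[Theorem 4.4.1 of \cite{CKM}]\label{thm:CKM}
The algebra $\cS_r$ is generated by $d_1,\ldots,d_r$ and $e_i,f_i$ for $1\leq i<r$, with the following defining relations:
\begin{align}
&[d_i,d_j]=0,\qquad d_i(d_i-1)\cdots(d_i-m)=0,\label{S1}\\
&[d_j,e_i]=(\delta_{j,i}-\delta_{j,i+1})e_i,\qquad [d_j,f_i]=-(\delta_{j,i}-\delta_{j,i+1})f_i,\label{S2}\\
&[e_i,f_j]=\delta_{i,j}\,[d_i-d_{i+1}]_q,\label{S3}\\
&[e_i,e_j]=0\ \ (|i-j|>1),\qquad e_i^2e_j-(q+q^{-1})e_ie_je_i+e_je_i^2=0\ \ (|i-j|=1),\label{S4}
\end{align}
together with \eqref{S4} for the $f_i$. Here $[d_i-d_{i+1}]_q$ is the polynomial in $d_i,d_{i+1}$ whose value at $(a,b)\in\{0,\ldots,m\}^2$ is $(q^{a-b}-q^{b-a})/(q-q^{-1})$.
\end{theorem}

In \cite{CKM} the algebra is described as the idempotented form of $U_q(\gl(r))$ modulo the weights outside $\{0,\ldots,m\}^r$. Relations \eqref{S1} and \eqref{S2} restate this, with the weight idempotents given by the joint spectral projections of the $d_i$. These projections separate $R_i$ from $L_i$ and absorb the scalars above, so we obtain the following.

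\begin{corollary}\label{cor:generators}
The elements $d_i$ and $R_i-L_i$ generate $\cS_r$.
\end{corollary}

\subsection{Dimension}

By skew Howe duality \cite[Section 4]{CKM}, the algebra $\cS_r$ is split semisimple. Its simple modules are the simple $U_q(\gl(r))$-modules $V_\mu$ with highest weights $m\geq\mu_1\geq\cdots\geq\mu_r\geq0$. Thus $\dim\cS_r$ counts pairs of Gelfand--Tsetlin patterns with a common top row $\mu$ of this form. Gluing the patterns along that row gives a plane partition in an $r\times r\times m$ box, so MacMahon's formula yields
\begin{equation}\label{eq:macmahon}
\dim_\Bbbk\cS_r=\prod_{i,j=1}^r\frac{m+i+j-1}{i+j-1}.
\end{equation}

\subsection{A factorization for three regions}

The next fact is a standard consequence of the Serre relations. We include the proof.

\begin{lemma}\label{lem:three}
We have $\cS_3=\cS_{[1,2]}\,\cS_{[2,3]}\,\cS_{[1,2]}$.
\end{lemma}

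\begin{proof}
Work first in the graded algebra generated by $e_1,e_2$ subject to \eqref{S4}. For $y$ of degree $a$ in $e_1$ and $b$ in $e_2$, put $\delta(y)=e_1y-q^{2a-b}ye_1$. Then $\delta(yy')=\delta(y)y'+q^{2a-b}y\delta(y')$. With $e_{12}=\delta(e_2)$, the Serre relations read $\delta(e_{12})=0$ and $e_{12}e_2=qe_2e_{12}$. Therefore
\[
\delta(e_{12}^ae_2^b)=q^a\,(1+q^{-2}+\cdots+q^{-2(b-1)})\,e_{12}^{a+1}e_2^{b-1}.
\]
It follows that the span of the monomials $e_{12}^ae_2^be_1^l$ is stable under left multiplication by $e_1$ and $e_2$, so it is the whole algebra. It also follows that $e_{12}^ae_2^b$ is a multiple of $\delta^a(e_2^{a+b})$. Hence the algebra equals $\Bbbk[e_1]\,\Bbbk[e_2]\,\Bbbk[e_1]$. The same holds for $f_1,f_2$.

Let $D\subset\cS_3$ be the subalgebra generated by the $d_i$. By \eqref{S2} and \eqref{S3} we may move all $f_i$ to the left of all $e_i$, so
\[
\cS_3=\Bbbk[f_1]\,\Bbbk[f_2]\,\big(\Bbbk[f_1]\,D\,\Bbbk[e_1]\big)\,\Bbbk[e_2]\,\Bbbk[e_1].
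\]
The same relations show that the middle factor equals $\Bbbk[e_1]\,D\,\Bbbk[f_1]$. Since $[e_1,f_2]=[f_1,e_2]=0$, we get
\[
\cS_3=\Bbbk[f_1]\,\Bbbk[e_1]\,\big(\Bbbk[f_2]\,D\,\Bbbk[e_2]\big)\,\Bbbk[f_1]\,\Bbbk[e_1].
\]
The new middle factor lies in $\Bbbk[d_1]\,\cS_{[2,3]}$, because $d_1$ commutes with $f_2$.
\end{proof}

% ====================================================
\section{The region basis}
% ====================================================

\subsection{Definition of the basis}

Draw the factors of $V^{\otimes n}$ as strands $1,\ldots,n$. Number the regions $0,\ldots,n$ from left to right, so that $s_i$ crosses the two strands bounding region $i$. We let an element of $H$ placed in a region act on all the strands to its right.

\begin{definition}
For $h_0,\ldots,h_{n-1}\in H$, set
\[
\langle h_0|h_1|\cdots|h_{n-1}\rangle=h_0\Big(v\otimes h_1\big(v\otimes\cdots\otimes h_{n-2}(v\otimes h_{n-1}v)\cdots\big)\Big)\in V^{\otimes n}.
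\]
Let $\cL_n\subset V^{\otimes n}$ be the $\bA$-span of the vectors $v_{I_0}\otimes\cdots\otimes v_{I_{n-1}}$.
\end{definition}

We identify $\cL_n/x\cL_n$ with $H^{\otimes n}$, with factors indexed by the regions $0,\ldots,n-1$. Each of the elements $X=F_i$ and $X=K_i^{-1}E_i$, for $0\leq i<m$, satisfies
\begin{equation}\label{eq:skew}
\Delta(X)=X\otimes1+K_i^{-1}\otimes X.
\end{equation}
By \eqref{eq:oddaction} and induction on $n$, these elements preserve $\cL_n$. In particular $H$ preserves $\cL_n$.

For $0\leq j\leq m$, put
\[
\gamma_j=(-1)^jq^{-j(j-1)},\qquad \lambda_j=\gamma_j\,x^{2j}.
\]

\begin{lemma}\label{lem:slide}
For any vector $w$ in a $U$-module,
\begin{align}
\theta_I(v\otimes w)&=\sum_{J\sqcup C=I}p^{\inv(J,C)}x^{|C|}\,v_J\otimes\theta_Cw,\label{eq:slide1}\\
v_I\otimes w&=\sum_{A\sqcup B=I}p^{\inv(A,B)}\gamma_{|B|}x^{|B|}\,\theta_A(v\otimes\theta_Bw).\label{eq:slide2}
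\end{align}
\end{lemma}

\begin{proof}
Suppose $j$ is smaller than every element of $J$. Then $u_{ij}v_J=0$ for $i<j$, since no weight of $V$ has a negative coefficient of $\eps_i$. Also $K_{\eps_j-\eps_0}v_J=xq^{-|J|}v_J$. Lemma~\ref{lem:coproduct} and the sign rule give
\[
\theta_j(v_J\otimes w)=v_{J\cup\{j\}}\otimes w+xp^{|J|}\,v_J\otimes\theta_jw.
\]
Applying the factors of $\theta_I$ one at a time proves \eqref{eq:slide1}.

Now expand the right side of \eqref{eq:slide2} using \eqref{eq:slide1}. With $l=|I\setminus J|$, the coefficient of $v_J\otimes\theta_{I\setminus J}w$ is $p^{\inv(J,I\setminus J)}x^l$ times
\[
\sum_{C\sqcup B=I\setminus J}p^{2\inv(C,B)}\gamma_{|B|}=\sum_{b=0}^l(-1)^bQ^{b(b-1)/2}\binom{l}{b}_{\!Q},\qquad Q=q^{-2}.
\]
By the $q$-binomial theorem, this sum is $1$ for $l=0$ and $0$ otherwise.
\end{proof}

\begin{corollary}\label{cor:basis}
The vector $\langle\theta_{I_0}|\cdots|\theta_{I_{n-1}}\rangle$ is congruent to $v_{I_0}\otimes\cdots\otimes v_{I_{n-1}}$ modulo $x\cL_n$. These vectors therefore form an $\bA$-basis of $\cL_n$, which we call the \emph{region basis}.
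\end{corollary}

\begin{proof}
By \eqref{eq:slide1}, we have $\theta_I(v\otimes w)\equiv v_I\otimes w$ for $w\in\cL_{n-1}$. Induct on $n$.
\end{proof}

\begin{example}
Let $m=1$, and let $w_j$ be the tensor with $v_{\{1\}}$ in position $j$ and $v$ elsewhere. A single dot in region $i$ gives the vector $w_{i+1}+xw_{i+2}+x^2w_{i+3}+\cdots$. These vectors are dual to $w_1,\ w_2-xw_1,\ \ldots,\ w_n-xw_{n-1}$ under the standard pairing. At $x=-q$, the latter have the form of the vectors $\ell_j$ from which the canonical basis is built in \cite[Section 8.2]{LM}.
\end{example}

\subsection{Crossings}

A crossing distributes the dots of one region among that region and its two neighbors.

\begin{proposition}\label{prop:crossing}
If $\theta_I$ occupies region $i$, then
\[
c_i\langle\cdots|h_{i-1}|\theta_I|h_{i+1}|\cdots\rangle
=\sum_{A\sqcup B\sqcup C=I}p^{\inv(A,B,C)}\,x^{|A|+|C|}\lambda_{|B|}\,
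\langle\cdots|h_{i-1}\theta_A|\theta_B|\theta_Ch_{i+1}|\cdots\rangle.
\]
When $i=n-1$, the entry $h_{i+1}$ is absent and only the terms with $C=\varnothing$ occur.
\end{proposition}

\begin{proof}
Since $c$ is $U$-linear, $c_i$ commutes with the operators $h_0,\ldots,h_{i-1}$. So it suffices to apply $c\otimes1$ to $v\otimes\theta_I(v\otimes w)$, where $w=\langle h_{i+1}|\cdots\rangle$. If $i=n-1$, take $w=1$ in the trivial module. By \eqref{eq:slide1} and \eqref{eq:braiding}, the result is
\[
\sum_{J\sqcup C=I}p^{\inv(J,C)}x^{|J|+|C|}\,v_J\otimes(v\otimes\theta_Cw).
\]
Now apply \eqref{eq:slide2} to each term, writing $J=A\sqcup B$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:slide} is the usual tensor identity for a Hopf algebra, with $\gamma_j$ giving the antipode of $H$. For the use of braided Hopf algebras in constructing knot polynomials, see \cite{GK}, and see \cite{KM} for exterior algebras in particular. Related determinant formulas and state sums for $LG$ appear in \cite{HK,CHKT}. We need Proposition~\ref{prop:crossing} only to expand operators near $x=0$.
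\end{remark}

\subsection{Number operators}

Let $\nu\in\K[z]$ be the polynomial of degree at most $m$ with $\nu(\lambda_j)=j$ for $0\leq j\leq m$.

\begin{lemma}\label{lem:triangular}
Let $M=\bigoplus_{j=0}^mM_j$ be a graded free $\bA$-module of finite rank. Let $\Lambda$ and $d$ act on $M_j$ by $\lambda_j$ and $j$ respectively. Suppose that
\[
\sigma=\Lambda\,(1+xT_1+x^2T_2+\cdots+x^mT_m),
\]
where $T_k\in\End_\bA(M)$ lowers degree by $k$. Then $\sigma$ is conjugate to $\Lambda$, the operator $\nu(\sigma)$ preserves $M$, and
\[
\nu(\sigma)\equiv d-xT_1\pmod{x^2}.
\]
\end{lemma}

\begin{proof}
Set $P_0=1$. Define operators $P_k$ lowering degree by $k$ recursively, by
\[
P_k=-\Big(1-\frac{\lambda_j}{\lambda_{j-k}}\Big)^{-1}\sum_{l<k}T_{k-l}P_l\qquad\text{on }M_j,\quad 1\leq k\leq j.
\]
Since $\lambda_j/\lambda_{j-k}\in x^2\bA$, each $P_k$ preserves $M$, and $P_1\equiv-T_1$ modulo $x$. The operator $P=\sum_kx^kP_k$ is an automorphism of $M$, and the recursion says exactly that $\sigma P=P\Lambda$. Hence
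\[
\nu(\sigma)=PdP^{-1}\equiv d+x[P_1,d]=d+xP_1\equiv d-xT_1\pmod{x^2}.\qedhere
\]
\end{proof}

\begin{definition}
Define elements of $\K[\Br_n]$ by
\[
N_i=\nu(s_i)\quad(1\leq i\leq n-1),\qquad Z_i=x^{-1}[N_i,N_{i+1}]\quad(1\leq i\leq n-2).
\]
We use the same symbols for their images in $\cA_n$ and $\LG_n$.
\end{definition}

% ====================================================
\section{A surjective homomorphism from Links--Gould to webs}
% ====================================================

\subsection{Deformations}

By a \emph{flat deformation} of a finite-dimensional $\Bbbk$-algebra $S$ we mean an $\bA$-algebra $E$, free of finite rank as an $\bA$-module, together with an isomorphism $E/xE\cong S$. Its \emph{generic fiber} is $\K\otimes_\bA E$.

\begin{definition}
Let $\cE_n=\{f\in\LG_n: f(\cL_n)\subset\cL_n\}$.
\end{definition}

The algebra $\cE_n$ is a submodule of $\End_\bA(\cL_n)$, so it is free of finite rank. Clearing denominators shows that its generic fiber is $\LG_n$. If $f\in\cE_n$ acts by zero on $\cL_n/x\cL_n$, then $x^{-1}f\in\cE_n$. Thus $\cE_n/x\cE_n$ acts faithfully on $H^{\otimes n}$.

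\begin{proposition}\label{prop:Xi}
Every $f\in\cE_n$ acts on $\cL_n/x\cL_n=H\otimes H^{\otimes(n-1)}$ as $1\otimes\Xi(f)$ for a unique $\Xi(f)\in\cS_{n-1}$. The resulting homomorphism $\Xi\colon\cE_n\to\cS_{n-1}$ has kernel $x\cE_n$.
\end{proposition}

\begin{proof}
Let $g$ be the reduction of $f$. Let $\mathcal{C}\subset\End_\Bbbk(H)$ be the subalgebra of all $a$ such that $a\otimes1$ commutes with $g$. Let $\psi_j^+$ and $\psi_j^-$ act on the basis $\theta_I$ by adding and removing the index $j$, with coefficient $1$ when this is possible and $0$ otherwise. These operators generate $\End_\Bbbk(H)$. We show by induction on $j$ that they lie in $\mathcal{C}$.

The operator $K_0^{-1}$ vanishes on $\cL_1/x\cL_1$. By \eqref{eq:oddaction} and \eqref{eq:skew}, the elements $F_0$ and $(q-q^{-1})K_0^{-1}E_0$ therefore act on $\cL_n/x\cL_n$ as $\psi_1^+\otimes1$ and $\psi_1^-\otimes1$. So $\psi_1^\pm\in\mathcal{C}$.

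Suppose $\psi_j^\pm\in\mathcal{C}$ with $j<m$. Then $\mathcal{C}$ contains the projection $\pi=\psi_j^+\psi_j^-$ onto the span of the $\theta_I$ with $j\in I$. Since $\pi$ commutes with $K_j$, equation \eqref{eq:skew} gives
\begin{align*}
((1-\pi)\otimes1)\,\Delta(F_j)\,(\pi\otimes1)&=F_j\otimes1,\\
(\pi\otimes1)\,\Delta(K_j^{-1}E_j)\,((1-\pi)\otimes1)&=q^{-1}E_j\otimes1.
\end{align*}
So $E_j,F_j\in\mathcal{C}$. Hence $\mathcal{C}$ contains $\psi_{j+1}^+=F_j\psi_j^++\psi_j^+F_j$ and $\psi_{j+1}^-=E_j\psi_j^-+\psi_j^-E_j$.

Thus $\mathcal{C}=\End_\Bbbk(H)$, and $g=1\otimes g'$ for some $g'$. The map $g'$ preserves weights. For $j\geq1$ and $X$ equal to $F_j$ or $K_j^{-1}E_j$, the map $g$ commutes with $\Delta(X)-X\otimes1=K_j^{-1}\otimes X$, so $g'$ commutes with $X$. Therefore $g'\in\cS_{n-1}$. The kernel was identified above.
\end{proof}

For an interval $[a,b]\subset[1,n-1]$, let $\cE_{[a,b]}\subset\cE_n$ be the copy of $\cE_{b-a+2}$ acting on strands $a,\ldots,b+1$. By construction,
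\begin{equation}\label{eq:compatible}
\Xi(1^{\otimes k}\otimes f\otimes1^{\otimes l})=1^{\otimes k}\otimes\Xi(f)\otimes1^{\otimes l}.
\end{equation}
So $\Xi$ carries $\cE_{[a,b]}$ into $\cS_{[a,b]}$.

\subsection{Images of the generators}

\begin{lemma}\label{lem:images}
The elements $N_i$ and $Z_i$ lie in $\cE_n$, and
\[
\Xi(N_i)=d_i,\qquad \Xi(Z_i)=R_i-L_i.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:compatible}, we may take $n=2$ for $N_1$ and $n=3$ for $Z_1$. Grade $\cL_2$ by giving $\langle\theta_J|\theta_I\rangle$ degree $|I|$. Proposition~\ref{prop:crossing} puts $c$ in the form required by Lemma~\ref{lem:triangular}. Hence $N_1\in\cE_2$, and $\Xi(N_1)=d_1$ by Corollary~\ref{cor:basis}.

Now let $n=3$. Since $d_1$ and $d_2$ commute, $[N_1,N_2]$ lies in $\ker\Xi=x\cE_3$. So $Z_1\in\cE_3$.

Let $\cL^+\subset\cL_3$ be the span of the region basis vectors with $I_0\neq\varnothing$. By Proposition~\ref{prop:crossing}, its $\K$-span is stable under $c_1$ and $c_2$. So $N_1$, $N_2$ and $Z_1$ act on
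\[
M=\cL_3/\cL^+\cong\bA\otimes H\otimes H,
\]
and $Z_1$ acts on $M/xM$ as $\Xi(Z_1)$.

On $M$, only the terms with $A=\varnothing$ survive in the formula for $c_1$. Thus Lemma~\ref{lem:triangular} applies to $c_1$, with the grading given by region $1$ and with $T_1=R_1$. In the formula for $c_2$ only terms with $C=\varnothing$ occur. The lemma applies again, with the grading given by region $2$ and with $T_1=L_1$. So on $M$ we have
\[
N_1\equiv d_1-xR_1,\qquad N_2\equiv d_2-xL_1\pmod{x^2}.
\]
It follows that $\Xi(Z_1)=-[d_1,L_1]-[R_1,d_2]=R_1-L_1$.
\end{proof}

\begin{theorem}\label{thm:flat}
The map $\Xi$ makes $\cE_n$ a flat deformation of $\cS_{n-1}$ with generic fiber $\LG_n$. The $\bA$-algebra $\cE_n$ is generated by the $N_i$ and $Z_i$. In particular, $\rho_n$ is surjective and $\dim_\K\LG_n=\dim_\Bbbk\cS_{n-1}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:images} and Corollary~\ref{cor:generators}, the subalgebra generated by the $N_i$ and $Z_i$ maps onto $\cS_{n-1}$. So $\Xi$ induces an isomorphism $\cE_n/x\cE_n\cong\cS_{n-1}$. By Nakayama's lemma, that subalgebra is all of $\cE_n$.
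\end{proof}

% ====================================================
\section{Finiteness and injectivity}
% ====================================================

We now compare $\cA_n$ with $\LG_n$ by building an $\bA$-form of $\cA_n$.

\begin{warning}
It is not enough to compute the fiber of such a form at $x=0$. For example, $\bA[z]/(xz^2-z)$ has a special fiber of dimension one and a generic fiber of dimension two. We must show that our form is finitely generated as an $\bA$-module.
\end{warning}

\subsection{The inductive setting}\label{sec:setting}

We will prove the following two statements together, for $n\geq3$.
\begin{enumerate}
\item[$(\mathrm{a}_n)$] The map $\cA_n\to\LG_n$ is an isomorphism.
\item[$(\mathrm{b}_n)$] We have $\cE_n=\cE_{[1,n-2]}\,\cE_{[n-2,n-1]}\,\cE_{[1,n-2]}$.
\end{enumerate}
Statement $(\mathrm{a}_n)$ holds for all $n\leq4$ by the definition of $\cA_n$ and Theorem~\ref{thm:flat}. Statement $(\mathrm{b}_3)$ is trivial. Statement $(\mathrm{b}_4)$ follows from Lemma~\ref{lem:three}, Theorem~\ref{thm:flat} and Nakayama's lemma.

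Fix $n\geq5$ and assume both statements for fewer strands. Put $r=n-1\geq4$. For a \emph{proper} subinterval $[a,b]$ of $[1,r]$, let $G_{[a,b]}\subset\cA_n$ be the image of
\[
\cE_{b-a+2}\subset\LG_{b-a+2}\cong\cA_{b-a+2}\longrightarrow\cA_n,
\]
where the last map sends $s_i$ to $s_{i+a-1}$. Composing with $\rho_n$ identifies $G_{[a,b]}$ with $\cE_{[a,b]}$. For proper intervals $P,P',P''$, these subalgebras have the following properties.
\begin{enumerate}[(G1)]
\item $G_P$ is a finitely generated $\bA$-module. It is generated as an algebra by the $N_i$ with $i\in P$ and the $Z_i$ with $i,i+1\in P$. Its $\K$-span is the subalgebra generated by the $s_i^{\pm1}$ with $i\in P$.
\item $G_P/xG_P=\cS_P$. If $P\subset P'$, then $G_P\subset G_{P'}$, and this inclusion induces $\cS_P\subset\cS_{P'}$.
\item If $P$ and $P'$ are disjoint subintervals of $P''$, then $[G_P,G_{P'}]\subset xG_{P''}$.
\item If $|i-j|\geq2$ for all $i\in P$ and $j\in P'$, then $[G_P,G_{P'}]=0$.
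\end{enumerate}
Here (G1) and (G2) follow from Theorem~\ref{thm:flat} and \eqref{eq:compatible}. Property (G3) holds because $\cS_P$ and $\cS_{P'}$ act on different tensor factors. Property (G4) comes from the relations $s_is_j=s_js_i$.

We abbreviate
\[
G=G_{[1,r-1]},\qquad G'=G_{[1,r-2]},\qquad X=G_{[r-2,r-1]},\qquad Y=G_{[r-1,r]}.
\]
Statements $(\mathrm{b}_{n-1})$ and $(\mathrm{b}_4)$ give
\begin{equation}\label{eq:factor}
G=G'XG',\qquad G_{[r-2,r]}=XYX.
\end{equation}

\begin{definition}
Let $W=GYG\subset\cA_n$.
\end{definition}

This is a finitely generated $\bA$-module, stable under left and right multiplication by $G$. It contains $G$, and by \eqref{eq:factor} it contains $G_{[r-2,r]}$.

\subsection{The five-strand relation}

No proper interval contains both $[1,r-2]$ and $[r-1,r]$, so the next lemma is not an instance of (G3).

\begin{lemma}\label{lem:commute}
We have $[G',Y]\subset xW$.
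\end{lemma}

\begin{proof}
Since $W$ is a $G$-bimodule, the elements $g\in G$ with $[g,Y]\subset xW$ form a subalgebra. So it suffices to check the generators of $G'$ listed in (G1). By (G4), all of them commute with $Y$ except possibly $N_{r-2}$ and $Z_{r-3}$.

Let $y\in Y$. Applying (G3) in the interval $[r-2,r]$ gives
\[
[N_{r-2},y]=xz\qquad\text{for some }z\in G_{[r-2,r]}\subset W.
\]
This handles $N_{r-2}$. Since $N_{r-3}$ commutes with $y$, the Jacobi identity gives
\[
[Z_{r-3},y]=x^{-1}\big[N_{r-3},[N_{r-2},y]\big]=[N_{r-3},z].
\]
By \eqref{eq:factor}, $z$ is a sum of terms $uy'u'$ with $u,u'\in X$ and $y'\in Y$. As $N_{r-3}$ also commutes with $y'$, we have
\[
[N_{r-3},uy'u']=[N_{r-3},u]\,y'u'+uy'\,[N_{r-3},u'].
\]
Applying (G3) in the interval $[1,r-1]$ shows that both commutators on the right lie in $xG$. Hence $[Z_{r-3},y]\in xGYG=xW$.
\end{proof}

The error term in Lemma~\ref{lem:commute} contains only one factor from $Y$. This is what makes the next argument work.

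\begin{proposition}\label{prop:finite}
The module $W$ is an $\bA$-subalgebra of $\cA_n$. It is free of finite rank, and its generic fiber is $\cA_n$.
\end{proposition}

\begin{proof}
Let $y,y'\in Y$, $g,g'\in G'$ and $u\in X$. By Lemma~\ref{lem:commute},
\[
y\,(gug')\,y'\ \in\ (gy+xW)\,u\,(y'g'+xW)\ \subset\ g\,(yuy')\,g'+xW^2.
\]
The element $yuy'$ lies in the algebra $G_{[r-2,r]}\subset W$, so $g(yuy')g'\in W$. Since $G=G'XG'$, we conclude that $YGY\subset W+xW^2$. Multiplying by $G$ on both sides gives
\[
W^2\subset W+xW^2.
\]
The module $W^2$ is finitely generated, and it contains $W$ because $1\in W$. Nakayama's lemma applied to $W^2/W$ gives $W^2=W$.

The module $W$ lies in a $\K$-vector space, so it is torsion free and hence free. Its $\K$-span is a subalgebra containing every $s_i^{\pm1}$ by (G1), so it equals $\cA_n$.
\end{proof}

\subsection{Injectivity}

\begin{lemma}\label{lem:fiber}
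The algebra $W/xW$ is a quotient of $\cS_r$.
\end{lemma}

\begin{proof}
By (G2), the inclusions of $G$ and $G_{[r-2,r]}$ in $W$ induce homomorphisms
\[
\cS_{[1,r-1]}\longrightarrow W/xW,\qquad \cS_{[r-2,r]}\longrightarrow W/xW,
\]
which agree on $\cS_{[r-2,r-1]}$. They assign an image to every generator $d_i,e_i,f_i$ of $\cS_r$. These images generate $W/xW$, because $W=GYG$.

We check the relations of Theorem~\ref{thm:CKM}. A relation involving none of $d_r,e_{r-1},f_{r-1}$ holds in $\cS_{[1,r-1]}$. A relation involving one of these three either has all its generators in $\cS_{[r-2,r]}$, where it holds, or states that one of the three commutes with a generator of $\cS_{[1,r-2]}$. Relations of the last kind hold in $W/xW$ by Lemma~\ref{lem:commute}.
\end{proof}

\begin{theorem}\label{thm:main}
For all $m,n\geq1$, the map $\rho_n$ induces an isomorphism $\cA_n\cong\LG_n$. For $n\geq3$, we have
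\[
\cE_n=\cE_{[1,n-2]}\,\cE_{[n-2,n-1]}\,\cE_{[1,n-2]}.
\]
\end{theorem}

\begin{proof}
We complete the induction begun in Section~\ref{sec:setting}. Proposition~\ref{prop:finite}, Lemma~\ref{lem:fiber} and Theorem~\ref{thm:flat} give
\[
\dim_\K\cA_n=\dim_\Bbbk W/xW\leq\dim_\Bbbk\cS_{n-1}=\dim_\K\LG_n.
\]
The map $\cA_n\to\LG_n$ is surjective, so it is an isomorphism. This is $(\mathrm{a}_n)$.

The image of $W$ in $\LG_n$ is $\cE_{[1,n-2]}\,\cE_{[n-2,n-1]}\,\cE_{[1,n-2]}$. It is a subalgebra of $\cE_n$ containing all $N_i$ and $Z_i$, so it equals $\cE_n$ by Theorem~\ref{thm:flat}. This is $(\mathrm{b}_n)$.
\end{proof}

% ====================================================
\section{Representations and skein relations}
% ====================================================

\subsection{Simple modules}

Let $\widehat\K=\Bbbk((x))$.

\begin{corollary}\label{cor:simple}
The algebra $\cA_n$ is semisimple, and
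\[
\dim_\K\cA_n=\prod_{i,j=1}^{n-1}\frac{m+i+j-1}{i+j-1}.
\]
Over $\widehat\K$, its simple modules $M_\mu$ are indexed by sequences $m\geq\mu_1\geq\cdots\geq\mu_{n-1}\geq0$. We have $\dim M_\mu=\dim V_\mu$. The eigenvalue $\lambda_j$ of $s_1$ on $M_\mu$ has the same multiplicity as the eigenvalue $j$ of $d_1$ on $V_\mu$.
\end{corollary}

\begin{proof}
The dimension is given by \eqref{eq:macmahon} and Theorems~\ref{thm:flat} and~\ref{thm:main}. Matrix units of the split semisimple algebra $\cS_{n-1}$ lift to $\Bbbk[[x]]\otimes_\bA\cE_n$. The lifts form a basis, so $\widehat\K\otimes_\K\cA_n\cong\widehat\K\otimes_\Bbbk\cS_{n-1}$, and each $M_\mu$ has a lattice reducing to $V_\mu$.

By Lemma~\ref{lem:triangular}, the $\lambda_j$-eigenspace of $s_1$ is the $j$-eigenspace of $N_1$. The projection onto it is a polynomial in $N_1$ with rational coefficients, so its rank is unchanged by reduction modulo $x$.
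\end{proof}

\begin{example}
For $n=2,3,4,5$, the dimensions are $2,6,20,70$ when $m=1$. They are $3,20,175,1764$ when $m=2$, and $4,50,980,24696$ when $m=3$. For $m=1$, Theorem~\ref{thm:main} recovers a familiar fact: killing the partition $(2,2)$ in the Hecke algebras leaves exactly the hooks.
\end{example}

\begin{proposition}\label{prop:sharp}
For every $m\geq1$, the ideal $\cJ_4$ is not generated by $\cJ_3$.
\end{proposition}

\begin{proof}
Work over $\widehat\K$, and let $\mathcal{H}_n$ be the Hecke algebra with relation $(s_i-\lambda_0)(s_i-\lambda_1)=0$. It is split semisimple, since $\lambda_1/\lambda_0=-x^2$ is transcendental.

The $\cA_3$-modules $M_{(0,0)}$, $M_{(1,0)}$ and $M_{(1,1)}$ have dimensions $1$, $2$ and $1$. By Corollary~\ref{cor:simple}, $s_1$ acts on them with eigenvalues in $\{\lambda_0,\lambda_1\}$. So they are the three simple $\mathcal{H}_3$-modules, and $\cJ_3$ maps to zero in $\mathcal{H}_3$.

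Thus $\mathcal{H}_4$ is a quotient of $\widehat\K[\Br_4]/(\cJ_3)$. It has a simple module of dimension two. The algebra $\cA_4$ has none, because $\gl(3)$ has no simple module of dimension two.
\end{proof}

\subsection{The cubic algebra of Marin and Wagner}

Let $m=2$. We use one result of \cite{MW}: for $n\leq4$, those of $r_1,r_2,r_3$ that involve at most $n$ strands generate the kernel of the Links--Gould representation of the group algebra of $\Br_n$.

\begin{corollary}\label{cor:MW}
For every $n$, the Links--Gould representation induces an isomorphism $\K\otimes A_n^{\mathrm{MW}}\cong\LG_n$. The algebra $A_n^{\mathrm{MW}}$ is semisimple of dimension \eqref{eq:MWdim}.
\end{corollary}

\begin{proof}
Embed $\mathbb{Q}(t_0,t_1)$ in $\K$ by $t_0=x^{-2}$ and $t_1=x^2q^{-2}$. By the quoted result, the substitution $s_i\mapsto x^{-2}s_i$ identifies $\K\otimes A_n^{\mathrm{MW}}$ with $\cA_n$. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:simple}. With $r=n-1$, the dimension is
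\[
\prod_{i,j=1}^r\frac{i+j+1}{i+j-1}=\prod_{i=1}^r\frac{(i+r)(i+r+1)}{i(i+1)}=\frac{(2r)!\,(2r+1)!}{\big(r!\,(r+1)!\big)^2}.\qedhere
\]
\end{proof}

\begin{remark}
The particular form of $r_3$ plays no role. Any list of valid relations on at most four strands presents $\LG_n$ for all $n\geq4$ as soon as its quotient for $n=4$ has dimension $175$.
\end{remark}

\subsection{Skein relations for tangles}

Let $m\geq1$ again, and let $\cT$ be the $\K$-linear monoidal category of framed oriented tangles. The Reshetikhin--Turaev construction \cite{RT} gives a functor $\cF$ from $\cT$ to $U$-modules. It sends an upward strand to $V$, a downward strand to $V^*$, and the positive upward crossing to $c$. Our rescaling of $c$ changes the usual functor only by a power of a scalar determined by the writhe. If a link is cut open to a $(1,1)$-tangle, then $\cF$ gives its invariant $LG^{m,1}$ up to a framing factor.

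For $\beta\in\K[\Br_n]$, let $\cl(\beta)$ be obtained by closing the last strand on the right. For $n=1,2,3$, choose a finite set $\mathcal{B}_n\subset\Br_n$ whose image spans $\LG_n$. By Theorem~\ref{thm:flat}, each $\beta\in\mathcal{B}_n$ has an associated $\beta'\in\K[\Br_{n-1}]$ with $\cF(\cl(\beta))=\cF(\beta')$. Here $\K[\Br_0]=\K$.

\begin{definition}
Let $\overline\cT$ be the quotient of $\cT$ by the tensor ideal generated by
\begin{enumerate}[(i)]
\item the elements of $\cJ_2$, $\cJ_3$ and $\cJ_4$, and
\item the elements $\cl(\beta)-\beta'$ for $\beta\in\mathcal{B}_1\cup\mathcal{B}_2\cup\mathcal{B}_3$.
\end{enumerate}
\end{definition}

An ideal of finite codimension in a finitely generated algebra is finitely generated, so finitely many relations suffice in (i).

\begin{theorem}\label{thm:skein}
The functor $\cF$ induces a fully faithful functor on $\overline\cT$. In particular, relations \textup{(i)} and \textup{(ii)} reduce every $(1,1)$-tangle to a multiple of a single strand, and so compute $LG^{m,1}$ for every link.
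\end{theorem}

\begin{proof}
Consider the morphisms between two objects of $\cT$. If their signed numbers of strands differ, there are no tangles between them. There are also no nonzero module maps, since their weights involve different multiples of $\alpha$. Otherwise, cups, caps and crossings identify the morphism space with the endomorphisms of $k$ upward strands for some $k$, compatibly with $\cF$. By Theorem~\ref{thm:main} and (i), it then suffices to show that braids span this endomorphism space in $\overline\cT$.

The relations for $n=2$ show that changing the framing multiplies a tangle by a scalar. The braiding procedure in Alexander's theorem (see \cite{LR}) alters only downward arcs, so it applies to tangles whose ends all point upward. Hence every such tangle is, up to a scalar, of the form $\cl^{\,n-k}(\beta)$ with $\beta\in\Br_n$ and $n\geq k$.

It remains to show that $\cl(\beta)$ is a combination of braids in $\overline\cT$ for every $\beta\in\Br_n$. For $n\leq3$ this follows from (i) and (ii). For $n\geq4$, Theorem~\ref{thm:main} shows that modulo (i) the braid $\beta$ is a combination of products $a\tau b$. Here $a,b\in\Br_{n-1}$, and $\tau\in\mathcal{B}_3$ is placed on the last three strands. By (ii),
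\[
\cl(a\tau b)=a\cl(\tau)\,b=a\tau'b,
\]
which lies in the image of $\K[\Br_{n-1}]$.
\end{proof}

\begin{thebibliography}{GHKKST}

\bibitem[Ang]{Anghel}
C.~A.-M. Anghel, \emph{A combinatorial description of the centralizer algebras connected to the Links--Gould invariant}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem[CKM]{CKM}
S.~Cautis, J.~Kamnitzer and S.~Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. \textbf{360} (2014), 351--390.

\bibitem[CHKT]{CHKT}
M.~Chrisman, M.~Harper, B.-M. Kohli and G.~Tahar, \emph{Deformed Alexander models of the Links--Gould invariant}, arXiv:2611.37629.

\bibitem[Cox]{Coxeter}
H.~S.~M. Coxeter, \emph{Factor groups of the braid group}, Proceedings of the Fourth Canadian Mathematical Congress (Banff, 1957), 95--122.

\bibitem[DW]{DeWit}
D.~De~Wit, \emph{An infinite suite of Links--Gould invariants}, J. Knot Theory Ramifications \textbf{10} (2001), 37--62.

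\bibitem[DWKL]{DWKL}
D.~De~Wit, L.~H. Kauffman and J.~R. Links, \emph{On the Links--Gould invariant of links}, J. Knot Theory Ramifications \textbf{8} (1999), 165--199.

\bibitem[GHKKST]{GHKKST}
S.~Garoufalidis, M.~Harper, R.~Kashaev, B.-M. Kohli, J.~Song and G.~Tahar, \emph{Skein theory for the Links--Gould polynomial}, arXiv:2505.19251, version of February 2026.

\bibitem[GK]{GK}
S.~Garoufalidis and R.~Kashaev, \emph{Multivariable knot polynomials from braided Hopf algebras with automorphisms}, arXiv:2311.11528.

\bibitem[GY]{GY}
S.~Garoufalidis and T.~Yu, \emph{Skein theory for $\mathfrak{sl}_{2|1}$-webs}, arXiv:2611.38805.

\bibitem[GPM]{GPM}
N.~Geer and B.~Patureau-Mirand, \emph{Multivariable link invariants arising from $\mathfrak{sl}(2|1)$ and the Alexander polynomial}, J. Pure Appl. Algebra \textbf{210} (2007), 283--298.

\bibitem[HK]{HK}
M.~Harper and B.-M. Kohli, \emph{A coupled determinant model for the Links--Gould invariant}, arXiv:2610.18803.

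\bibitem[Ish]{Ishii}
A.~Ishii, \emph{The Links--Gould invariant of closed 3-braids}, J. Knot Theory Ramifications \textbf{13} (2004), 41--56.

\bibitem[Jim]{Jimbo}
M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem[KM]{KM}
R.~Kashaev and V.~Mangazeev, \emph{On braided Hopf structures on exterior algebras}, arXiv:2505.15569.

\bibitem[KT]{KT}
S.~M. Khoroshkin and V.~N. Tolstoy, \emph{Universal $R$-matrix for quantized (super)algebras}, Comm. Math. Phys. \textbf{141} (1991), 599--617.

\bibitem[LR]{LR}
S.~Lambropoulou and C.~P. Rourke, \emph{Markov's theorem in 3-manifolds}, Topology Appl. \textbf{78} (1997), 95--122.

\bibitem[LM]{LM}
A.~D. Lauda and A.~Manion, \emph{Ozsv\'ath--Szab\'o bordered algebras and subquotients of category $\mathcal{O}$}, Adv. Math. \textbf{376} (2021), 107455.

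\bibitem[LG]{LG}
J.~R. Links and M.~D. Gould, \emph{Two variable link polynomials from quantum supergroups}, Lett. Math. Phys. \textbf{26} (1992), 187--198.

\bibitem[MW]{MW}
I.~Marin and E.~Wagner, \emph{A cubic defining algebra for the Links--Gould polynomial}, Adv. Math. \textbf{248} (2013), 332--365.

\bibitem[OSz]{OSz}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Kauffman states, bordered algebras, and a bigraded knot invariant}, Adv. Math. \textbf{328} (2018), 1088--1198.

\bibitem[RT]{RT}
N.~Yu. Reshetikhin and V.~G. Turaev, \emph{Ribbon graphs and their invariants derived from quantum groups}, Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem[Sar]{Sartori}
A.~Sartori, \emph{A diagram algebra for Soergel modules corresponding to smooth Schubert varieties}, Trans. Amer. Math. Soc. \textbf{368} (2016), 889--938.

\bibitem[Zha]{Zhang}
R.~B. Zhang, \emph{Finite dimensional irreducible representations of the quantum supergroup $U_q(\mathfrak{gl}(m/n))$}, J. Math. Phys. \textbf{34} (1993), 1236--1254.

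\end{thebibliography}

\end{document}
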